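\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\hol}{hol}
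\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Cylinder shears]{Cylinder shears in horocycle invariant sets of translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Wright's Cylinder Deformation Theorem, shearing all the horizontal cylinders of a translation surface $M$ does not leave the $GL(2,\bR)$--orbit closure of $M$. We show that the sheared surfaces lie in every horocycle invariant set containing $M$ which is subanalytic, or more generally locally definable in an o-minimal structure.

With no regularity hypothesis, we show that the horocycle orbit closure of $M$ contains a surface with the same horizontal cylinders whose shears lie in its own horocycle orbit closure. In genus at least $7$, this surface cannot always be taken to be $M$. The proofs do not use the theorems of Eskin-Mirzakhani-Mohammadi.
\end{abstract}

\maketitle
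\thispagestyle{empty}

\section{Introduction}\label{S:intro}

\head{Context.} Let $\cH$ be a stratum of translation surfaces, and set
$$u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad a_s=\begin{pmatrix}1&0\\0&e^s\end{pmatrix},\qquad U=\{u_t:t\in\bR\}.$$
Let $\cC$ be a collection of horizontal cylinders on $M\in\cH$. Applying $u_t$ or $a_s$ to these cylinders alone gives the \emph{cylinder shear} $u_t^\cC(M)$ or the \emph{cylinder stretch} $a_s^\cC(M)$. The following is known.
\begin{itemize}
\item If $\cC$ consists of all the horizontal cylinders, then $a_s^\cC u_t^\cC(M)$ lies in the $GL(2,\bR)$--orbit closure $\cM$ of $M$. This is Wright's Cylinder Deformation Theorem \cite[Thm.~1.1]{W}. It also holds when $\cC$ is an equivalence class of $\cM$--parallel cylinders \cite[Thm.~5.1]{W}.
\item Mirzakhani and Wright proved a partial converse \cite[Thm.~1.5]{MiWr}.
\item Benirschke, Dozier and Grushevsky extended the theorem to real linear algebraic subvarieties of meromorphic strata \cite{BDG}. A version for disconnected surfaces appears in work of Zhang \cite{Z}.
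\end{itemize}

All these results concern loci cut out by real linear equations in period coordinates, which are invariant under the whole of $GL^+(2,\bR)$. Yet the cylinder shear is defined by the horocycle flow alone. Horocycle orbit closures can be much smaller than $GL(2,\bR)$--orbit closures \cite{SW,BSW}. They need not be affine \cite{Cl}, and they can have fractional dimension \cite{CSW}. In this paper we determine how much of the theorem survives when only horocycle invariance is assumed.

\head{Main result.} From now on, \emph{invariant} means invariant under $U$. Fix an o-minimal expansion of the real field. The reader may take ``definable'' to mean ``semialgebraic'' or ``globally subanalytic''.

\begin{defn}
A subset $\cN\subset\cH$ is \emph{tame} if every point of $\cH$ is the center of a ball in period coordinates in which $\cN$ is definable.
\end{defn}

Closed real analytic subsets of $\cH$ are tame, as are all subanalytic subsets. A tame set need not be closed, smooth or linear.

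\begin{thm}[The Horocycle Cylinder Deformation Theorem]\label{T:main}
Let $\cN\subset\cH$ be a tame invariant set, let $M\in\cN$, and let $\cC$ be the collection of all horizontal cylinders on $M$. Then $u_t^\cC(M)\in\cN$ for all $t\in\bR$.
\end{thm}

In particular, the shears of $M$ lie in the horocycle orbit closure $\overline{UM}$ whenever this closure is tame. Orbit closures of $GL(2,\bR)$ are tame by \cite{EM,EMM}, and Wright's theorem, including the stretch, is a special case (Remark \ref{R:wright}). The next consequence involves no invariant set.

\begin{cor}\label{C:analytic}
If a real analytic function on $\cH$ vanishes on an arc of the horocycle through $M$, then it vanishes at $u_t^\cC(M)$ for all $t$.
\end{cor}

The version of Wright's theorem for $\cM$--parallel cylinders also extends.

\begin{thm}\label{T:class}
Let $\cN$ be a closed tame invariant set, and let $\cC$ be a collection of horizontal cylinders on $M\in\cN$. Suppose that $M$ is a limit of surfaces in $\cN$ on which the cylinders of $\cC$ are horizontal and the other horizontal cylinders of $M$ are not. Then $u_t^\cC(M)\in\cN$ for all $t$.
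\end{thm}

The conclusion of Theorem \ref{T:main} cannot be enlarged. The only small cylinder deformations of $M$ that lie in every closed tame invariant set containing $M$ are the limits of the shears $u_t^\cC(M)$; see Proposition \ref{P:optimal}.

\head{Arbitrary orbit closures.} The strongest statement one could ask for is that $u_t^\cC(M)\in\overline{UM}$ for every $M$. We show that this holds after $M$ is replaced by a suitable point of $\overline{UM}$. Recall that every surface in $\overline{UM}$ inherits the horizontal cylinders of $M$, with the same heights and circumferences.

\begin{thm}\label{T:core}
Let $M$ be any translation surface, and let $\cC$ be the collection of all its horizontal cylinders. There is a surface $M'$ such that
\begin{enumerate}
\item $M'$ lies in the horocycle orbit closure of $u_t^\cC(M)$ for every $t$;
\item $M'$ has no horizontal cylinders besides those inherited from $M$;
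\item $u_t^\cC(M')\in\overline{UM'}$ for every $t$.
\end{enumerate}
Moreover, $\overline{UM'}$ is the support of a probability measure which is invariant under both the horocycle flow and the cylinder shear, and for which almost every surface satisfies {\rm(2)}.
\end{thm}

The strongest statement itself is false. So tameness cannot be dropped from Theorem \ref{T:main}, and one cannot always take $M'=M$ in Theorem \ref{T:core}.

\begin{thm}\label{T:counter}
In every genus at least $7$ there is a surface $M$ with exactly one horizontal cylinder such that $u_t^\cC(M)\notin\overline{UM}$ for all $t$ outside a discrete subgroup of $\bR$.
\end{thm}

\head{Background.} As in \cite{W}, the dynamical inputs are the nondivergence estimate of Minsky-Weiss \cite{MW} and the theorem of Smillie-Weiss \cite{SW} that $\overline{UM}$ contains a horizontally periodic surface. Wright deforms this periodic surface inside a linear locus until the moduli of $\cC$ are rationally independent of the other moduli. He then uses linearity a second time to carry a tangent vector back to $M$.

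We keep this outline and replace both uses of linearity. For the first, we show that the horocycle flow itself produces independent moduli if it is observed at several time scales. For the second, we use o-minimal finiteness to turn a long winding trajectory into a continuous symmetry. This principle is familiar from theorems of Ax-Lindemann type, see for example \cite{PS}, and it is related to the use of algebraicity in \cite{BDG}.

The example in Theorem \ref{T:counter} starts by pushing a surface off a closed orbit, an idea taken from Chaika-Smillie-Weiss \cite{CSW} and Chaika-Khalil-Smillie \cite{CKS}. Solan has announced a proof of a conjecture of Forni on horocycle invariant measures \cite{So}; we use no classification of measures. We do not treat meromorphic strata.

\head{Organization.} Section \ref{S:periods} fixes notation. Sections \ref{S:tame} and \ref{S:limits} provide the two substitutes for linearity, and Section \ref{S:proof} combines them to prove Theorems \ref{T:main} and \ref{T:class}. Sections \ref{S:core} and \ref{S:counter} prove Theorems \ref{T:core} and \ref{T:counter}. Section \ref{S:open} lists two questions that we leave open.

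\section{Period coordinates, limits and twists}\label{S:periods}

Let $\Sigma\neq\emptyset$ be the set of singularities of a surface in $\cH$. Let $\cH_m$ be the space of marked surfaces, and let $\Phi:\cH_m\to H^1(M,\Sigma;\bC)$ be the period map, which is a local homeomorphism. Whenever $M_k\to M$ in $\cH$, we choose markings so that the convergence holds in $\cH_m$.

Cylinders are open and maximal. The number of pairwise disjoint cylinders on a surface in $\cH$ is at most a constant $n_0$. We write $\sys(M)$ for the length of the shortest saddle connection. A sequence with area bounded above and $\sys$ bounded below has a convergent subsequence.

For an oriented saddle connection $e$, write $\hol(e)=(x(e),y(e))$, and use the same notation for the core curve of a cylinder. On $u_sM$ the holonomy is $(x(e)+sy(e),y(e))$, and cylinders keep their areas.

Suppose that $M_k\to M$. We use three standard facts.
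\begin{enumerate}
\item[(F1)] For large $k$, each saddle connection or cylinder of $M$ is isotopic to one on $M_k$, called its \emph{continuation}. The holonomies of the continuations converge, and so do the areas in the case of cylinders.
\item[(F2)] Let $C_k$ be cylinders on $M_k$ with circumference bounded above and area bounded below. Along a subsequence, they are the continuations of one cylinder of $M$.
\item[(F3)] Let $e_k$ be saddle connections on $M_k$ of bounded length with $y(e_k)\to0$. Along a subsequence, they are homologous to one concatenation of horizontal saddle connections of $M$.
\end{enumerate}
The last two follow by taking limits of geodesics. In (F2), the central geodesic of $C_k$ stays a definite distance from $\Sigma$.

Let $d(M)$ be the dimension of the span of the horizontal saddle connections in $H_1(M,\Sigma;\bR)$.

\begin{lem}\label{L:d}
Suppose that $u_{s_k}M\to M'$. Then $d(M')\geq d(M)$. The inequality is strict if there are saddle connections $f_k$ on $u_{s_k}M$ of bounded length with $0\neq y(f_k)\to0$. In particular, if $d(M')=d(M)$, then for large $k$ every horizontal saddle connection of $M'$ has a horizontal continuation.
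\end{lem}

\begin{proof}
By (F3), for suitable $k$ the span of the horizontal saddle connections of $M'$ contains those of $u_{s_k}M$ and also $f_k$. Since $y(f_k)\neq0$, the class of $f_k$ is not a combination of horizontal saddle connections of $u_{s_k}M$.
\end{proof}

Let $C_1,\ldots,C_n$ be disjoint cylinders on $X$, in any directions, with core curves $\gamma_j$. For $\theta\in\bR^n$, the \emph{twist} $\tau_\theta X$ is obtained by cutting along each $\gamma_j$ and regluing after $\theta_j$ full turns. As a marked surface it depends continuously on $(X,\theta)$, and
\begin{equation}\label{E:twist}
\Phi(\tau_\theta X)=\Phi(X)+\sum_{j}\theta_j\,\Phi(X)(\gamma_j)\,I_j,
\end{equation}
where $I_j$ is intersection number with $\gamma_j$. As a point of $\cH$ it depends only on the class of $\theta$ in $\bT^n=\bR^n/\bZ^n$. Twists commute with $U$.

If the $C_j$ are horizontal, with moduli $m_j=\text{height}/\text{circumference}$, then shearing them by $u_t$ is the twist $\tau_{tm}$. When they are all the horizontal cylinders of $X$, we write $\bT_X$ for the closure of $\bR m$ in $\bT^n$. The following is contained in \cite[Section 3]{W}.

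\begin{lem}\label{L:indep}
Suppose that $m=(m',m'')$, and that the $\bQ$--spans of the entries of $m'$ and of $m''$ meet only in $0$. Then $(tm',0)\in\bT_X$ for all $t$.
\end{lem}

\begin{proof}
The torus $\bT_X$ is the common kernel of the characters $\chi\in\bZ^n$ with $\chi\cdot m=0$. By hypothesis each such character satisfies $\chi\cdot(m',0)=0$.
\end{proof}

\section{Tame sets near a periodic surface}\label{S:tame}

Semialgebraic sets are definable, and so is any set described from definable sets by a first order formula. We also need the following facts; see Chapters 3, 4 and 6 of \cite{vdD} respectively.
\begin{enumerate}
\item[(O1)] In a definable family of sets, the number of connected components is bounded. In particular, countable definable sets are finite.
\item[(O2)] Definable bijections preserve dimension, and $\dim(\overline A\setminus A)<\dim A$ for every nonempty definable set $A$.
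\item[(O3)] A definable equivalence relation has a definable set of representatives.
\end{enumerate}
We identify $\bT^n$ with $[0,1)^n$, on which the group law is semialgebraic.

\begin{lem}\label{L:subgroups}
A definable family of subgroups of $\bT^n$ has only finitely many distinct members, and they are closed.
\end{lem}

\begin{proof}
If a definable subgroup $S$ were not closed, then $\overline S\setminus S$ would contain a coset of $S$, contrary to (O2). A torus has only countably many closed subgroups. By (O3), the distinct members of the family are therefore indexed by a countable definable set, which is finite.
\end{proof}

\begin{prop}\label{P:local}
Let $\cN$ be a tame invariant set, and let $P$ be a horizontally periodic surface. If $X\in\cN$ is sufficiently close to $P$, then $\tau_\theta X\in\cN$ for all $\theta\in\bT_P$. Here the twist is performed in the continuations of the horizontal cylinders of $P$.
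\end{prop}

\begin{proof}
Let $m\in\bR^n$ be the vector of moduli of $P$. Let $B\subset\cH_m$ be a small closed ball about $P$ on which the cylinders persist, and identify $B$ with $\Phi(B)$. For $X\in B$, set
$$F(X)=\{\theta\in\bT^n:\tau_\theta X\in\cN\},\qquad S(X)=\{\theta\in\bT^n:F(X)+\theta=F(X)\}.$$
The compact set $B\times[0,1]^n$ is a finite union of semialgebraic sets, each of which is sent by $(X,\theta)\mapsto\tau_\theta X$ into a ball where $\cN$ is definable. This map is polynomial by \eqref{E:twist}. So the sets $F(X)$ form a definable family, and hence so do the groups $S(X)$.

It suffices to show that $S(X)\supset\bT_P$ for $X$ near $P$, because $X\in\cN$ means $0\in F(X)$. Suppose not. By Lemma \ref{L:subgroups} there are $X_k\to P$ for which $S(X_k)$ is a fixed closed subgroup $S$ not containing $\bT_P$. Choose a character $\chi\in\bZ^n$ which is trivial on $S$ and has $\chi\cdot m\neq0$.

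Consider the marked surface $\pi_s(X)=\tau_{-sm}u_sX$. Its period vector $\Pi(X,s)$ is a polynomial in $(X,s)$. For $X\in B$, let $A(X)$ be the set of $s\in\bR$ such that $\Pi(X,s)\in B$ and
$$F(\Pi(X,s))=F(X)+\theta\quad\text{for some }\theta\in\ker\chi.$$
These sets form a definable family.

Fix $L>0$. Since $P$ is periodic, $\pi_s(P)=P$ for all $s$. So for large $k$ we have $\pi_s(X_k)\in B$ for all $s\in[0,L]$. For these $s$, the identity $\tau_\theta\pi_s(X_k)=u_s\tau_{\theta-sm}X_k$ and the invariance of $\cN$ give
$$F(\Pi(X_k,s))=F(X_k)+sm.$$
Thus $s\in A(X_k)$ if and only if $sm\in\ker\chi+S=\ker\chi$. In other words,
$$A(X_k)\cap[0,L]=\{s\in[0,L]:s\,\chi\cdot m\in\bZ\}.$$
As $L$ is arbitrary, the number of components of $A(X_k)$ is unbounded. This contradicts (O1).
\end{proof}

\section{Periodic limits with independent moduli}\label{S:limits}

Tameness plays no role in this section. Scaling commutes with $U$ and with twists, so we may assume that limit surfaces have area $1$ and that approximating surfaces have area in $[1/2,2]$.

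\begin{thm}[Minsky-Weiss, Thm.~6.3 in \cite{MW}]\label{T:MW}
There are $K_0,\alpha,\rho_0>0$, depending only on $\cH$, with the following property. Let $J$ be a bounded interval and let $0<\rho\leq\rho_0$. Suppose that each saddle connection of $M$ has length at least $\rho$ on $u_sM$ for some $s\in J$. Then for all $\e>0$,
$$|\{s\in J:\sys(u_sM)<\e\}|\leq K_0(\e/\rho)^\alpha|J|.$$
\end{thm}

\begin{thm}[Smillie-Weiss, Cor.~6 in \cite{SW}]\label{T:SW}
For every $M$, there is a horizontally periodic surface in $\overline{UM}$.
\end{thm}

Set $\rho(M)=\min(\sys(M),\rho_0)$, and fix $c_0\in(0,1)$ with $K_0(2c_0)^\alpha\leq1/2$. We first make Theorem \ref{T:SW} uniform. The uniformity is needed only in Section \ref{S:core}.

\begin{lem}\label{L:SW}
There is $c_1\in(0,1)$ such that every $\overline{UM}$ contains a horizontally periodic surface $P$ with $\rho(P)\geq c_1\rho(M)$.
\end{lem}

\begin{proof}
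Suppose that $M$ is not horizontally periodic. Since $d$ is bounded, it suffices to find $M'\in\overline{UM}$ with $d(M')>d(M)$ and $\rho(M')\geq c_0\rho(M)$.

By Theorem \ref{T:SW}, some sequence $u_{s_k}M$ converges to a periodic surface. The horizontal cylinders of $M$ do not have full area, so for large $k$ some horizontal cylinder of the limit has a nonhorizontal continuation. The same is then true of a saddle connection in its boundary. This gives saddle connections $e_k$ on $u_{s_k}M$ of bounded length with $0\neq y(e_k)\to0$.

Let $T_k$ be the least $T\geq1/|y(e_k)|$ such that every saddle connection reaches length $\rho(M)$ at some time in $[s_k-T,s_k+T]$. It exists because this condition on $T$ is closed, and holds once the interval contains $0$. Put $J_k=[s_k-T_k,s_k+T_k]$.

We claim that there are nonhorizontal saddle connections $f_k$ whose lengths on $J_k$ are bounded independently of $k$. If $T_k\leq2/|y(e_k)|$, take $f_k=e_k$. Otherwise, by minimality, some $f_k$ is shorter than $\rho(M)$ throughout the middle half of $J_k$. It is not horizontal, since horizontal saddle connections have constant length at least $\rho(M)$. Its holonomy is affine in time, so its length on $J_k$ is at most $2\rho(M)$. This proves the claim.

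Since $T_k\to\infty$, we have $y(f_k)\to0$. Theorem \ref{T:MW} gives $t_k\in J_k$ with $\sys(u_{t_k}M)\geq c_0\rho(M)$. By Lemma \ref{L:d}, any limit point $M'$ of $u_{t_k}M$ has $d(M')>d(M)$.
\end{proof}

Now suppose that $M_k\to M$. For a cylinder $C$ of $M$, let $y_k(C)$ be the vertical holonomy of its continuation. Horizontal cylinders are oriented to the right. For these, $y_k(C)$ tends to $0$, and it is the speed at which the horizontal holonomy changes along the horocycle through $M_k$.

\begin{defn}
A collection $\cD$ of horizontal cylinders of $M$ is \emph{slow} if, for every horizontal cylinder $C\notin\cD$, we have $y_k(C)\neq0$ for large $k$ and $y_k(D)/y_k(C)\to0$ for all $D\in\cD$.

A \emph{$\cD$--move} consists of passing to a subsequence and replacing $M_k$ by a convergent sequence $u_{s_k}M_k$, where $s_ky_k(D)\to0$ for all $D\in\cD$.
\end{defn}

By (F2), after a $\cD$--move and a further subsequence, the cylinders of $\cD$ are the continuations of horizontal cylinders of the new limit. These have the same circumferences and areas as on $M$, and we continue to call them $\cD$. If $\cD\subset\cD'$, then a $\cD$--move followed by a $\cD'$--move is a $\cD$--move.

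\begin{prop}\label{P:limit}
Suppose that $M_k\to M$ and that $\cD$ is slow. Let $V\subset\bR$ be a countable $\bQ$--vector space, and let $L>0$. Then there is a $\cD$--move whose limit $P$ has the following properties.
\begin{enumerate}
\item $P$ is horizontally periodic, and $\rho(P)\geq(c_0c_1)^{n_0-|\cD|}\rho(M)$.
\item The horizontal cylinders of $P$ outside $\cD$ have circumference greater than $L$.
\item The $\bQ$--span of their moduli meets $V$ only in $0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use downward induction on $|\cD|\leq n_0$. If the cylinders of $\cD$ have full area, take $P=M$. Assume that they do not. We will produce a strictly larger slow collection.

\emph{Step 1: finding a horizontal cylinder outside $\cD$.} If $M$ already has one, skip this step. Otherwise, use Lemma \ref{L:SW} to choose $u_{t_j}M\to P_0$, with $P_0$ periodic and $\rho(P_0)\geq c_1\rho(M)$. We may assume that the cylinders of $\cD$ are continuations of cylinders of $P_0$. By area, $P_0$ has other horizontal cylinders. If $C$ is one of these, its continuation on $u_{t_j}M$ comes from a cylinder $C_j\notin\cD$ of $M$, which is therefore not horizontal.

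For fixed $j$, as $k\to\infty$ we have $y_k(C_j)\to y(C_j)\neq0$, while $y_k(D)\to0$ for $D\in\cD$. So we may choose $k(j)$ growing fast enough that $u_{t_j}M_{k(j)}\to P_0$, that $y_{k(j)}(C_j)\neq0$, and that
$$t_j\,y_{k(j)}(D)\to0,\qquad y_{k(j)}(D)/y_{k(j)}(C_j)\to0$$
for all such $C$ and $D$. This is a $\cD$--move after which $\cD$ is still slow. We rename the new sequence $M_k$ and its limit $M$.

\emph{Step 2: varying the slowest of the remaining cylinders.} Let $\e_k>0$ be the minimum of $|y_k(C)|$ over the horizontal cylinders $C\notin\cD$ of $M$. Then $\e_k\to0$. Pass to a subsequence along which
$$y_k(C)/\e_k\to b_C\in[-\infty,\infty]$$
for every horizontal cylinder $C$. We have $b_C=0$ exactly when $C\in\cD$. The collection $\cE$ of cylinders with $0<|b_C|<\infty$ is nonempty. Put $\cD'=\cD\cup\cE$.

Let $C\in\cD'$ have circumference $\ell_C$ and area $A_C$ on $M$. On $u_{\sigma/\e_k}M_k$ its holonomy tends to $(\ell_C+\sigma b_C,0)$ and its area tends to $A_C$. Choose $R>0$ so that $|\ell_C+\sigma b_C|>L$ for all $C\in\cE$ and $\sigma\geq R$. For such $\sigma$, the modulus of $C$ tends to
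$$m_C(\sigma)=\frac{A_C}{(\ell_C+\sigma b_C)^2}.$$
Let $W(\sigma)$ be the $\bQ$--span of the numbers $m_C(\sigma)$ with $C\in\cE$. A rational combination of the functions $m_C$, $C\in\cE$, is a rational function vanishing at infinity, so it takes each nonzero value only finitely often. Hence $W(\sigma)\cap V=0$ for all but countably many $\sigma$.

Apply Theorem \ref{T:MW} to $M_k$ with $J=[0,4R/\e_k]$ and $\rho=\rho(M)/2$. For large $k$, the set
$$G_k=\{\sigma\in[0,4R]:\sys(u_{\sigma/\e_k}M_k)\geq c_0\rho(M)\}$$
has measure at least $2R$. So does the set of $\sigma$ that lie in infinitely many $G_k$. Choose such a $\sigma$ with $\sigma\geq R$ and $W(\sigma)\cap V=0$. Along a subsequence, $u_{\sigma/\e_k}M_k$ converges to a surface $M'$ with $\rho(M')\geq c_0\rho(M)$. This is a $\cD$--move. By (F2), we may regard $\cD'$ as a collection of horizontal cylinders of $M'$, with moduli $m_C(\sigma)$.

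\emph{Step 3: $\cD'$ is slow for the new sequence.} Let $C'\notin\cD'$ be a horizontal cylinder of $M'$, with continuations $C'_k$. The cylinders of $\cD'$ have vertical holonomy $O(\e_k)$, so it suffices to show that $|y(C'_k)|/\e_k\to\infty$.

Suppose instead that this ratio is bounded along a subsequence. Flowing back for time $\sigma/\e_k$ then changes the holonomy of $C'_k$ by a bounded amount. So, as cylinders on $M_k$, the $C'_k$ have bounded circumference, area bounded below, and vertical holonomy $O(\e_k)$. By (F2), infinitely many of them are continuations of one horizontal cylinder $C$ of $M$, and $b_C$ is finite. Thus $C\in\cD'$. This contradicts $C'\notin\cD'$, since distinct cylinders of $M'$ have distinct continuations.

Finally, apply the inductive hypothesis to $\cD'$, the space $V+W(\sigma)$, and $L$. The resulting surface $P$ satisfies (1) and (2). Let $W'$ be the span of the moduli of its cylinders outside $\cD'$. Then $W'\cap(V+W(\sigma))=0$ and $W(\sigma)\cap V=0$. Hence $(W(\sigma)+W')\cap V=0$, which is (3).
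\end{proof}

\section{Proof of the Horocycle Cylinder Deformation Theorem}\label{S:proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:class}]
For Theorem \ref{T:main}, let $M_k=M$ for all $k$. For Theorem \ref{T:class}, let $M_k\to M$ be the given sequence. In both cases $M_k\in\cN$ and $\cC$ is slow.

Let $m$ be the vector of moduli of $\cC$ on $M$, and let $V$ be the $\bQ$--span of its entries. Proposition \ref{P:limit} gives a $\cC$--move $u_{s_k}M_k\to P$. By Lemma \ref{L:indep}, $(tm,0)\in\bT_P$ for all $t$. By Proposition \ref{P:local}, for large $k$ we have
$$u_{s_k}\tau_{tm}M_k=\tau_{tm}u_{s_k}M_k\in\cN,$$
where the twist is performed in $\cC$. By invariance, $\tau_{tm}M_k\in\cN$.

If $M_k=M$, this says that $u_t^\cC(M)\in\cN$. In Theorem \ref{T:class}, we let $k\to\infty$ and use that $\cN$ is closed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:analytic}]
Let $f$ be the function, and let $\cN$ be the set of $X$ with $f(u_sX)=0$ for all $s\in[0,1]$. This set is tame for the structure of globally subanalytic sets. Since $f(u_sX)$ is analytic in $s$, the set $\cN$ is invariant and contains $M$. Now apply Theorem \ref{T:main}.
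\end{proof}

\begin{rem}\label{R:wright}
We recover the results of \cite{W} as follows. A $GL(2,\bR)$--orbit closure $\cM$ is locally a finite union of complexified real subspaces \cite{EMM} (see also \cite{SY}). So it is tame, and Theorem \ref{T:main} gives the shear.

The surface $a_s^\cC u_t^\cC(M)$ has periods $\Phi(M)+z\sum h_jI_j$, where $z=t+i(e^s-1)$ and the $h_j$ are the heights. The values of $z$ for which it lies in $\cM$ form a complex analytic subset of the half plane $\operatorname{Im}z>-1$. This subset contains $\bR$, so it is the whole half plane.

If $\cC$ is an equivalence class of $\cM$--parallel cylinders, choose a real tangent vector $v$ that vanishes on the core curves of $\cC$ and on no other horizontal core curve. Theorem \ref{T:class} then applies, using the surfaces with periods $\Phi(M)+iv/k$.
\end{rem}

\begin{rem}
Theorems \ref{T:main} and \ref{T:class} also hold in products of strata, with the diagonal action of $U$. One applies Theorem \ref{T:MW} to each component, with constants depending on the areas. In Lemma \ref{L:SW}, Theorem \ref{T:SW} is used only to produce $s_k$ and $e_k$, and for this it suffices to apply it to one nonperiodic component. The rest of the proof is unchanged.
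\end{rem}

A \emph{cylinder deformation} of $M$ is any change of the heights and twists of its horizontal cylinders.

\begin{prop}\label{P:optimal}
A sufficiently small cylinder deformation of $M$ lies in every closed tame invariant set containing $M$ if and only if it is $\tau_\theta M$ for some $\theta\in\bT_M$.
\end{prop}

\begin{proof}
The surfaces $\tau_\theta M$ with $\theta\in\bT_M$ are limits of shears, so one direction follows from Theorem \ref{T:main}.

For the other, let the horizontal cylinders of $M$ have circumferences $\ell_j$ and heights $h_j$. Choose a saddle connection $e_j$ crossing the $j$-th cylinder from bottom to top, and set $\xi=(x(e_j)/\ell_j)_j$. Let $\cN$ be the set of surfaces having distinct horizontal cylinders of these dimensions, crossed by saddle connections $e'_j$ with $(x(e'_j)/\ell_j)_j\in\xi+\bT_M$. This set is invariant and contains $M$.

By (F2), near any given surface only finitely many cylinders are relevant, and only finitely many crossing saddle connections up to Dehn twists. The height of such a cylinder, when it is horizontal, is the least of the vertical holonomies of these saddle connections. So $\cN$ is locally a finite union of closed convex polyhedra, and hence is closed and tame.

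A small cylinder deformation of $M$ lying in $\cN$ must have heights $h_j$, so it is a twist $\tau_\theta M$. There are finitely many choices for the $e'_j$, and permuting isometric cylinders preserves $\bT_M$. So $\theta$ lies in one of finitely many cosets of $\bT_M$. If $\theta$ is small, it lies in $\bT_M$.
\end{proof}

\section{Arbitrary orbit closures}\label{S:core}

We now prove Theorem \ref{T:core}. All surfaces in this section have area $1$. The first lemma uses the Siegel measure of Veech \cite{V}.

\begin{lem}\label{L:few}
Let $\mu$ be an invariant probability measure, and let $a,\ell,\delta>0$. The set of surfaces having a cylinder of area at least $a$ with $|x|\leq\ell$ and $0<|y|\leq\delta$ has measure at most $3\ell\delta/a^2$.
\end{lem}

\begin{proof}
For $E\subset\bR\times(0,\delta]$, let $\nu(E)$ be the expected number of cylinders of area at least $a$ with holonomy in $E$. The measure $\nu$ is invariant under $(x,y)\mapsto(x+sy,y)$.

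If a closed geodesic $\gamma$ crosses a cylinder $C$, then $|\hol(\gamma)\wedge\hol(C)|$ is at least the area of $C$. Put $R=a/(3\delta)$. Two vectors in $[-R,R]\times(0,\delta]$ have wedge product less than $a$. So the cylinders counted in this box are pairwise disjoint, and the box has $\nu$--measure at most $1/a$.

By invariance, $\nu$ is locally finite and is the product of Lebesgue measure in $x$ with a measure in $y$. Hence $\nu([-\ell,\ell]\times(0,\delta])\leq\ell/(Ra)=3\ell\delta/a^2$.
\end{proof}

Let $\widehat\cH$ be the space of surfaces with a list of distinct \emph{labelled} horizontal cylinders, whose heights and circumferences are those of $\cC$. A sequence converges if the surfaces converge and the labelled cylinders are eventually the continuations of those of the limit. By (F2), the forgetful map to $\cH$ is proper. The horocycle flow and the shear $u_t^\cC$ of the labelled cylinders are commuting continuous flows on $\widehat\cH$.

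Call a point of $\widehat\cH$ \emph{pure} if all its horizontal cylinders are labelled. We regard $M$ as a pure point. Call a probability measure \emph{good} if it is invariant under both flows and almost every point is pure.

\begin{lem}\label{L:compact}
Let $0<\rho\leq\rho_0$, and let $\mu_k$ be probability measures on $\widehat\cH$ invariant under both flows. Suppose that on $\mu_k$--almost every surface, all horizontal saddle connections have length at least $\rho$, and all unlabelled horizontal cylinders have circumference greater than $k$. Then a subsequence of $\mu_k$ converges to a good measure.
\end{lem}

\begin{proof}
A surface has only finitely many saddle connections shorter than $\rho$. So for $\mu_k$--almost every surface, Theorem \ref{T:MW} applies to $J=[0,T]$ once $T$ is large. Integrating and letting $T\to\infty$ gives
$$\mu_k\{\sys<\e\}\leq K_0(\e/\rho)^\alpha.$$
Thus a subsequence converges to a probability measure $\mu$, which is invariant under both flows.

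Let $O$ be the open set of points having an unlabelled cylinder of area greater than $a$ with $|x|<\ell$ and $|y|<\delta$. For $k>\ell$, Lemma \ref{L:few} gives $\mu_k(O)\leq3\ell\delta/a^2$. The same bound therefore holds for $\mu(O)$. Letting $\delta\to0$, and then $a\to0$ and $\ell\to\infty$, shows that $\mu$--almost every point is pure.
\end{proof}

\begin{lem}\label{L:good}
If $X\in\widehat\cH$ is pure, then $\overline{UX}$ carries a good measure.
\end{lem}

\begin{proof}
Apply Proposition \ref{P:limit} to the constant sequence $X$, with $\cD=\cC$, with $V$ the span of the moduli of $\cC$, and with $L=k$. This gives periodic surfaces $P_k\in\overline{UX}$ with $\rho(P_k)$ bounded below.

Let $\mu_k$ be the image of Haar measure on $\bT_{P_k}$ under $\theta\mapsto\tau_\theta P_k$. It is an invariant measure on $\overline{UP_k}\subset\overline{UX}$. By Lemma \ref{L:indep}, it is also invariant under $u_t^\cC$. Twisting horizontal cylinders does not change the horizontal saddle connections or the circumferences, so Lemma \ref{L:compact} applies.
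\end{proof}

\begin{proof}[Proof of Theorem \ref{T:core}]
Among the pure points of $\overline{UM}\subset\widehat\cH$, choose $X$ with $d(X)$ maximal. By Lemma \ref{L:d}, on every pure point of $\overline{UX}$ all horizontal saddle connections have length at least $\rho(X)$. By Lemmas \ref{L:compact} and \ref{L:good}, the good measures on $\overline{UX}$ form a nonempty compact set.

Consider the closed invariant subsets of $\overline{UX}$ that carry a good measure. The good measures on any one of them form a compact set. So the intersection of a chain of such subsets again carries a good measure. By Zorn's lemma there is a minimal such subset $Z$.

Let $\mu$ be a good measure on $Z$. By minimality $Z$ is the support of $\mu$, so $Z$ is invariant under $u_t^\cC$. Let $M'\in Z$ be pure. By Lemma \ref{L:good} and minimality, $\overline{UM'}=Z$. This gives (2), (3) and the statement about the measure. Finally,
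$$Z=u_t^\cC(Z)\subset u_t^\cC\big(\overline{UM}\big)=\overline{Uu_t^\cC(M)},$$
which gives (1). These statements pass to $\cH$ because the forgetful map is proper.
\end{proof}

\section{Proof of Theorem \ref{T:counter}}\label{S:counter}

We first construct a surface of genus $2$ whose horocycle orbit seldom comes back near it. We then glue three distorted copies of this surface to a cylinder. In this section $K$ denotes a constant that may change from line to line, and $g_t=\diag(e^t,e^{-t})$.

Let $S\in\cH(2)$ be the L-shaped surface made of three unit squares. Every corner of a square is the singular point. The orbit $SL(2,\bZ)S$ is finite, and the orbit $\cO=SL(2,\bR)S$ is closed. Let $H\subset H^1(S;\bR)$ be the symplectic complement of the span of $[dx]$ and $[dy]$.

For $g\in SL(2,\bR)$ and $v\in H^1(S;\bR)$, consider the norm of \cite{AGY} on the surface $gS$:
$$|v|_g=\sup_e\frac{|v(e)|}{|g\hol(e)|},$$
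where $e$ runs over the saddle connections of $S$. It satisfies $|v|_{g'g}\leq\|g'\|\,|v|_g$. For $g\in SL(2,\bZ)$ it is uniformly comparable to the Hodge norm on $gS$, because only finitely many surfaces occur.

\begin{thm}[Forni, Section 2 in \cite{F}]\label{T:forni}
There is a continuous function $\Lambda<1$ on $\cH(2)$ with the following property. If $v\neq0$ is symplectically orthogonal to $[dx]$ and $[dy]$ on $X$, then the logarithmic derivative in $t$ of the Hodge norm of $v$ on $g_tX$ is at most $\Lambda(g_tX)$.
\end{thm}

\begin{lem}\label{L:moment}
There is $p\geq1$ such that, for all $v\in H$ and $t\geq0$,
$$\int_{SO(2)}|v|_{g_tk}^p\,dk\leq Ke^{(p-0.9)t}|v|_{1}^p.$$
\end{lem}

\begin{proof}
Parametrize $k$, up to sign, by the slope $\xi$ of the line that it makes vertical. We treat irrational $\xi\in(0,1)$. The other directions are handled in the same way, by applying an isometry of $\bZ^2$ to the vectors $w_j$ below.

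Let $\xi$ have partial quotients $b_j$ and convergents $p_j/q_j$, and put $w_j=(q_j,p_j)$. Let $\gamma_j\in SL(2,\bZ)$ be the matrix whose inverse has columns $\pm w_{j-1}$ and $w_j$. The recursion for the convergents gives
$$\|\gamma_j\|\asymp q_j,\qquad\|\gamma_n\gamma_j^{-1}\|\leq Kq_n/q_j\quad(j\leq n).$$
Give the hyperbolic plane $SO(2)\backslash SL(2,\bR)$ the distance $\log\|g'g^{-1}\|$. These estimates say that the triangle inequality for $1,\gamma_j,\gamma_n$ is an equality up to a bounded error. So the geodesic from $1$ to $\gamma_n$ passes within a bounded distance of $\gamma_j$, at time $\log q_j+O(1)$.

Since $q_{j+2}\geq2q_j$, the corresponding path of surfaces spends time at least $n/K-K$ in a fixed compact set. Its total length is $\log q_n+O(1)$. By Theorem \ref{T:forni}, there is a constant $\vartheta<1$ with
$$|v|_{\gamma_n}\leq K\vartheta^nq_n|v|_1.$$

Define $n=n(\xi)$ by $q_n\leq e^t<q_{n+1}$. The vectors $w_{n-1}$ and $w_n$ have length $O(q_n)$ and lie within $O(1/q_n)$ of the line of slope $\xi$. Hence $\|g_tk\gamma_n^{-1}\|\leq Ke^t/q_n$, and so
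$$|v|_{g_tk}\leq K\vartheta^{n(\xi)}e^t|v|_1.$$
Now fix $n$ and $b_1,\ldots,b_n$. Any $\xi$ with these partial quotients and with $n(\xi)=n$ satisfies
$$|\xi-p_n/q_n|\leq e^{-t}/q_n\leq e^{-0.9t}q_n^{-1.1}\leq e^{-0.9t}(b_1\cdots b_n)^{-1.1}.$$
Therefore
$$\int_0^1\vartheta^{pn(\xi)}\,d\xi\leq2e^{-0.9t}\sum_{n\geq0}\big(\vartheta^p\zeta(1.1)\big)^n.$$
The series converges when $p$ is large.
\end{proof}

\begin{lem}\label{L:vector}
There are $h\in SL(2,\bR)$ and $0\neq v\in H$ such that $hS$ has no horizontal saddle connection and
$$\int_{-T}^T|v|^p_{u_sh}\,ds\leq KT^{3/5}\quad\text{for all }T\geq1.$$
\end{lem}

\begin{proof}
Let $A$ and $B$ be the horizontal and vertical affine multitwists of $S$, with derivatives $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Let $\alpha_i$ and $\beta_i$ be the horizontal and vertical core curves of length $i\in\{1,2\}$. The space $H$ is Poincar\'e dual to the span of $\alpha_0=\alpha_2-2\alpha_1$ and $\beta_0=\beta_2-2\beta_1$. We have
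$$A\beta_1=\beta_1+\alpha_2,\qquad A\beta_2=\beta_2+2\alpha_1+\alpha_2.$$
So $A$ fixes $\alpha_0$ and sends $\beta_0$ to $\beta_0-\alpha_0$. Symmetrically, $B$ fixes $\beta_0$ and sends $\alpha_0$ to $\alpha_0-\beta_0$.

Thus $\phi=A^nB^n$ has trace $2+n^2$ on $H$, while its derivative $D$ has trace $2+4n^2$. Write the eigenvalues of $D$ as $e^{\pm t_0}$ and those on $H$ as $e^{\pm\lambda t_0}$, with $t_0,\lambda>0$. Then $\lambda\to1$ as $n\to\infty$. Fix $n$ with $p(1-\lambda)\leq0.1$.

Choose $0\neq v\in H$ with $\phi_*v=e^{-\lambda t_0}v$, and choose $h$ with $hDh^{-1}=g_{-t_0}$. The eigendirections of $D$ are irrational, so $hS$ has no horizontal saddle connection. Since $\phi$ permutes the saddle connections, $|v|_{gD}=|\phi_*v|_g$ for all $g$.

It suffices to treat $T=e^{2t}$ with $t=jt_0$ and $j\geq 0$ an integer. For $|r|\leq1$ we have $u_{rT}h=g_tu_rhD^j$, and so
$$|v|_{u_{rT}h}=e^{-\lambda t}|v|_{g_tu_rh}.$$
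Write $u_rh=l_rk_r$, with $l_r$ lower triangular and $k_r\in SO(2)$. The matrices $g_tl_rg_{-t}$ are bounded, and $k_r$ turns monotonically with speed bounded below. By Lemma \ref{L:moment},
$$\int_{-T}^T|v|^p_{u_sh}\,ds\leq KTe^{-p\lambda t}e^{(p-0.9)t}\leq KTe^{-0.8t}=KT^{3/5}.\qedhere$$
\end{proof}

\begin{lem}\label{L:Y}
There is $Y\in\cH(2)$ with no horizontal saddle connection, and a neighborhood $O$ of $Y$, such that the set $E=\{s:u_sY\in O\}$ satisfies $|E\cap[-T,T]|\leq KT^{3/5}$ for all $T\geq1$.
\end{lem}

\begin{proof}
Scale $v$ to be small. Triangulate $hS$ by saddle connections, and for $\sigma\in[0,1]$ add $(\sigma v(e),0)$ to the holonomy of each edge $e$. This gives a path of surfaces $Y^\sigma$. Put $Y=Y^1$. The piecewise affine map $hS\to Y$ preserves $dy$, so $Y$ has no horizontal saddle connection.

On surfaces of $\cO$, the plane spanned by $[dx]$ and $[dy]$ is rational. Different scalings of $v$ give different planes. So we may assume that $Y\notin\cO$. Let $O$ be a neighborhood of $Y$ with compact closure disjoint from $\cO$. By Lemma \ref{L:vector} and Markov's inequality, it suffices to show that $|v|_{u_sh}$ is bounded below on $E$.

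Suppose that $s_j\in E$ and $|v|_{u_{s_j}h}\to0$. Let $w,w'$ be a reduced basis of the lattice $u_{s_j}h\bZ^2$. The saddle connections with holonomies $w$, $w'$ and $w+w'$ triangulate $u_{s_j}hS$. The angle between $w$ and $w'$ lies in $[\pi/3,2\pi/3]$. So adding $(\sigma v,0)$ to the periods changes each triangle by a linear map within $O(|v|_{u_{s_j}h})$ of the identity.

For large $j$ this defines a path of marked surfaces with the same starting point and the same periods as $u_{s_j}Y^\sigma$, so the two paths coincide. Thus there are piecewise affine maps $u_{s_j}hS\to u_{s_j}Y$ whose derivatives tend uniformly to the identity. Since $u_{s_j}Y\in O$, the systoles of $u_{s_j}hS$ are bounded below, and so the reduced bases are bounded. Hence the two sequences of surfaces have a common limit point. It lies in $\overline O\cap\cO$, which is empty.
\end{proof}

\begin{lem}\label{L:triple}
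There are $Y_1,Y_2,Y_3\in\cH(2)$, of distinct areas and with no horizontal saddle connections, with the following property. If $u_{s_j}Y_i\to Y_i$ for $i=1,2,3$, then $s_j\to0$.
\end{lem}

\begin{proof}
For $|s|\geq1$, the set of $\kappa\in[1,2]$ with $\kappa s\in E$ has measure at most $K|s|^{-2/5}$. The cube of this bound is integrable at infinity. By Fubini's theorem there are distinct $\kappa_1,\kappa_2,\kappa_3\in[1,2]$ for which
$$E'=\{s:\kappa_is\in E\text{ for }i=1,2,3\}$$
has finite measure. Put $Y_i=\diag(1,\kappa_i)Y$, so that $u_sY_i=\diag(1,\kappa_i)u_{\kappa_is}Y$.

Suppose that $u_{s_j}Y_i\to Y_i$ for each $i$. For large $j$, the set $E'$ contains an interval of fixed length about $s_j$. So the sequence $s_j$ is bounded. If $s$ is a limit point, then $u_s$ fixes each $Y_i$. The same argument then shows that the multiples of $s$ are bounded, so $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
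Take $Y_1,Y_2,Y_3$, a square torus $Y_0$, and $n\geq0$ further tori with no closed horizontal leaf. Choose the tori so that all the areas are distinct. Cut a short horizontal slit of the same length in each surface, starting at the singularity in the case of $Y_1,Y_2,Y_3$. Glue the surfaces cyclically along the slits.

The result $M$ has genus $7+n$. Its horizontal saddle connections are the copies of the slit, together with the rest of the closed leaf of $Y_0$ through the slit. They cut $M$ into the original pieces. The only horizontal cylinder is the piece coming from $Y_0$.

Suppose that $u_{s_j}M\to M^*=u_t^\cC(M)$. Since $d(M^*)=d(M)$, Lemma \ref{L:d} shows that the horizontal saddle connections of $M^*$ have horizontal continuations. The two surfaces have equally many horizontal saddle connections, so this accounts for all those of $u_{s_j}M$.

Extend these saddle connections to a triangulation of $M^*$. The triangulation persists on $u_{s_j}M$, so the pieces of $u_{s_j}M$ converge to the pieces of $M^*$. They are matched by their areas. Closing up the slits gives $u_{s_j}Y_i\to Y_i$ for $i=1,2,3$. By Lemma \ref{L:triple} we have $s_j\to0$, and so $M^*=M$.

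Thus $u_t^\cC(M)\in\overline{UM}$ only if $u_t^\cC(M)=M$. These values of $t$ form a closed subgroup of $\bR$. It is proper, and hence discrete, because the shear changes the periods.
\end{proof}

\section{Two open problems}\label{S:open}

\begin{prob}
Does Theorem \ref{T:main} hold for closed invariant submanifolds that are only assumed to be smooth?
\end{prob}

Our proof covers real analytic submanifolds. Smoothness does not give the uniform finiteness used in Proposition \ref{P:local}.

\begin{prob}
What is the least genus of a surface $M$ for which some shear $u_t^\cC(M)$ of all the horizontal cylinders lies outside $\overline{UM}$?
\end{prob}

Theorem \ref{T:counter} shows that it is at most $7$. We do not claim that this bound is sharp.

\end{document}
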